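\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The $L^1$ regularizing effect for filtration equations with arbitrary nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the B\'enilan--Crandall regularizing effect for
$u_t=\Delta\vp(u)$ in $L^1(\R^N)$ holds for all continuous
nondecreasing $\vp$. This is the case if and only if $N=1$. On the
line we prove that the total variation of $u_t(t)$ is at most
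$2\|u_0\|_1/t$, whatever $\vp$ is, and we characterize the strictly
increasing $\vp$ for which all mild solutions are strong. For
$N\ge2$ we construct a smooth, strictly increasing, Lipschitz $\vp$
such that for generic nonnegative integrable data $u_t$ is not a
measure on any open set. We also show that square integrable data
yield, in every dimension, a H\"older estimate in time which does not
depend on $\vp$.
\end{abstract}

\noindent{\em Keywords:} Filtration equation, Regularizing effect,
Nonlinear semigroup, Strong solution.
\smallskip

\noindent{\em Mathematics Subject Classification (2020):} Primary
35K65, 35B65; Secondary 47H20.

\section{Introduction}

Let $\Phi$ be the class of continuous nondecreasing functions
$\vp:\R\to\R$ with $\vp(0)=0$. For $\vp\in\Phi$ and
$u_0\in L^1(\R^N)$ we consider the filtration equation
\begin{equation}\label{eq}
u_t=\Delta\vp(u)\quad\mbox{in }(0,\infty)\times\R^N,\qquad u(0)=u_0.
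\end{equation}
It covers the heat, porous medium and fast diffusion equations, and
Stefan problems in enthalpy form. For each $\vp\in\Phi$ it generates
a contraction semigroup $S(t)$ on $L^1(\R^N)$, and $u(t)=S(t)u_0$ is
called the mild solution (see \cite{BBC,CL,V}). By construction, a
mild solution is merely continuous in $t$. Our subject is the
question whether it becomes Lipschitz continuous for $t>0$, so that
$u_t$ is a measure, and whether it is a strong solution, i.e.
belongs to $W^{1,1}_{loc}((0,\infty);L^1(\R^N))$. The model estimate
is
\begin{equation}\label{reg}
\limsup_{h\downarrow0}\frac{\|u(t+h)-u(t)\|_1}{h}\le\frac Ct\|u_0\|_1.
\end{equation}

For powers $\vp(r)=|r|^{m-1}r$, $m\ne1$, estimate (\ref{reg}) goes
back to Aronson and B\'enilan \cite{AB} and to B\'enilan and Crandall
\cite{BC1}, who derived it from homogeneity. Crandall and Pierre
\cite{CP1} extended it to functions for which
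$\vp\vp''/(\vp')^2$ has constant sign and is bounded away from zero
and infinity. One-sided estimates for nonnegative solutions under
other differential inequalities on $\vp$ are proved in
\cite{CP2,Ch,BPS}, and Lipschitz perturbations of homogeneous
operators are treated in \cite{Hauer}. For nondegenerate $\vp$ see
\cite{Evans,CH}. B\'enilan and Gariepy \cite{BG} showed how to pass
from a measure bound on $u_t$ to strong solutions. All these results
on the regularizing effect impose some structure on $\vp$, and the
Crandall--Pierre conditions remain the working hypothesis in recent
papers such as \cite{CGM}. As far as we know, it has not been decided
in any dimension whether structure is needed at all. We show that the
answer depends on the dimension.

If $N=1$, then (\ref{reg}) holds with $C=2$ for every $\vp\in\Phi$
and every $u_0\in L^1(\R)$, of arbitrary sign (Theorem \ref{th1}). If
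in addition $\vp$ is strictly increasing, then all mild solutions are
strong precisely when $\vp'>0$ a.e. (Theorem \ref{th2}).

If $N\ge2$, the regularizing effect fails, and no weaker modulus of
continuity can replace it (Theorem \ref{th3}). There is an odd
function $\vp\in C^\infty(\R)$ with $0<\vp'\le1$, concave on
$[0,\infty)$, having the following property. Given any modulus
$\omega$, for generic nonnegative $u_0\in L^1(\R^N)$ we have
\[
\limsup_{h\downarrow0}\frac1{\omega(h)}\iint_Q|u(t+h,x)-u(t,x)|\,dx\,dt=\infty
\]
for every nonempty open set $Q\subset(0,\infty)\times\R^N$. In
particular $u_t$ is nowhere a measure. For another Lipschitz $\vp$,
the orbit of a generic integrable $u_0$ with $0\le u_0\le1$ is not
Lipschitz in $L^1(\R^N)$ on any time interval. On the other hand, if
$u_0\in L^1\cap L^2$, then for all $N$ and $\vp$ the solution is
H\"older continuous of order $1/2$ in time in a weak $L^2$ sense,
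with an absolute constant (Theorem \ref{th4}). One question is left
open: we do not know whether $u_t$ is always a \emph{locally} finite
measure when $N\ge2$ and $u_0$ is integrable and bounded.

The one-dimensional proof replaces homogeneity by the two symmetries
which (\ref{eq}) has for every $\vp$, namely translations and
parabolic dilations. They express $2tu_t$ as a commutator of
multiplication by $x$ with the linearized flow. We bound this
commutator in $L^1$ independently of the diffusion coefficient.

The counterexample rests on the stability of (\ref{eq}) under
integrable source terms. Because of it, we only have to find time
periodic functions which oscillate by a fixed fraction of their mass
and solve the equation up to a small $L^1$ error. We build them from
a long chain of heat reservoirs. Each reservoir is surrounded by a
screen of tiny copies of itself, to which it passes the incoming flux
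with a short delay and almost no distortion. Screens of small holes
are familiar from \cite{CM}. Here the whole hierarchy is written
down explicitly by iterating a complex polynomial.

Section \ref{s2} collects the facts about mild solutions that we use.
The line is treated in Section \ref{s3}. Periodic approximate
solutions are constructed in Section \ref{s4} and turned into
counterexamples in Section \ref{s5}. Section \ref{s6} deals with
square integrable data.

\section{Mild solutions}\label{s2}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $|E|$ for the
Lebesgue measure of $E$, $\Sch$ for the Schwartz space, and
\[
D_hv(t)=v(t+h)-v(t).
\]
By $\Phi_\infty$ we denote the set of smooth $\vp\in\Phi$ such that
$\lambda\le\vp'\le1/\lambda$ for some $\lambda>0$. The following facts
are standard.

\begin{enumerate}
\item[(F1)] For $\vp\in\Phi$, $S(t)$ is a strongly continuous
semigroup of order preserving contractions of $L^1(\R^N)$, and
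$S(t)0=0$. If $u_0$ is also bounded, then
$\|u(t)\|_\infty\le\|u_0\|_\infty$ and $u$ solves (\ref{eq}) in the
sense of distributions (see \cite{BBC,CL,BrC}).
\item[(F2)] Two distributional solutions
$u,\hat u\in L^1\cap L^\infty((0,T)\times\R^N)$ coincide if
$\|u(t)-\hat u(t)\|_1\to0$ as $t\downarrow0$ (see \cite{BrC}).
\item[(F3)] If $\vp\in\Phi$ is Lipschitz,
$W\in W^{1,1}(0,T;L^1(\R^N))$ and
$\Delta\vp(W)\in L^1((0,T)\times\R^N)$, then for $t\le T$,
\[
\|W(t)-S(t)W(0)\|_1\le d_T(W):=\int_0^T\|W_t-\Delta\vp(W)\|_1\,dt.
\]
This is the continuous dependence of mild solutions on the source
term (see \cite[Chapter 4]{Barbu}).
\item[(F4)] If $\vp\in\Phi_\infty$ and $u_0\in C_c^\infty(\R^N)$, then
$u\in C^\infty([0,\infty);\Sch)$. If $a$ is smooth on
$[0,T]\times\R$, bounded together with all its derivatives, and
$\inf a>0$, then the Cauchy problems for $v_t=(av)_{xx}$ and
$w_t=(aw_x)_x$ are well posed in $\Sch$. Both preserve positivity and
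the integral, and so do not increase the $L^1$ norm (see \cite{LSU}).
\end{enumerate}

By (F1), the function $t\mapsto\|D_hu(t)\|_1$ is nonincreasing. The
next lemma is a local form of the continuous dependence on $\vp$
proved in \cite{BC2}.

\begin{lemma}\label{lapp}
Let $\vp\in\Phi$, $u_0\in C_c^\infty(\R^N)$, and let
$\vp_n\in\Phi_\infty$ converge to $\vp$ locally uniformly. Then the
corresponding solutions $u_n$ converge to $u$ in
$C([0,T];L^1_{loc}(\R^N))$ for every $T>0$.
\end{lemma}

\begin{proof}
By (F1), $|u_n|\le\|u_0\|_\infty$ and
$\|u_n(t,\cdot+y)-u_n(t)\|_1\le|y|\,\|\nabla u_0\|_1$. By the
equation, the functions $t\mapsto\int u_n(t)\xi\,dx$ are uniformly
Lipschitz for each $\xi\in C^\infty_c(\R^N)$. Hence $\{u_n\}$ is
relatively compact in $C([0,T];L^1_{loc})$. Any limit point $\hat u$ is
a bounded distributional solution with
$\|\hat u(t)\|_1\le\|u_0\|_1$ and $\hat u(t)\to u_0$ in $L^1_{loc}$ as
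$t\downarrow0$. The last two properties give convergence in $L^1$, so
$\hat u=u$ by (F2).
\end{proof}

Combining the lemma with (F1), we can approximate any mild solution
by solutions as in (F4), without increasing $\|u_0\|_1$ or
$\|u_0\|_2$. We shall call these \emph{smooth solutions}.

\section{The regularizing effect on the line}\label{s3}

In this section $N=1$. We begin with a linear estimate in which the
constant does not depend on the coefficient. It has a discrete
counterpart in H\"aggstr\"om's study \cite{Hag} of repeated averaging
on $\mathbb Z$, where the profile stays unimodal and is at most
$1/(d+1)$ at distance $d$ from the source.

\begin{lemma}\label{llin}
Let $a$ be as in \mbox{\rm(F4)}, and let $f\in C_c^\infty(\R)$ satisfy
$f\ge0$, $\int f=1$ and $xf'(x)\le0$. If $w_t=(aw_x)_x$ and $w(0)=f$,
then
\[
\int_\R|x\,w_x(T,x)|\,dx\le3.
\]
\end{lemma}

\begin{proof}
We first check that $w(T,\cdot)$ is unimodal. This is a case of
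Sturm's principle (cf. \cite{Matano}), but a direct proof is short.
For $\ve>0$, $t\in[0,T]$ and $x_1\le x_2\le x_3$ put
\[
G=\min\{w(t,x_1),w(t,x_3)\}-w(t,x_2)-\ve t,
\]
and suppose that $\sup G>0$. Since $w\ge0$ and $w\to0$ as
$|x|\to\infty$ uniformly in $t$, the supremum is attained. At a
maximum point $t>0$, because $f$ is unimodal. Moreover,
$x_1<x_2<x_3$ and $x_2$ is a local minimum point of $w(t,\cdot)$. We
may replace $x_1$ and $x_3$ by points at which $w(t,\cdot)$ is
maximal on $(-\infty,x_2]$ and on $[x_2,\infty)$. The equation then
gives $w_t\le0$ at $x_1,x_3$ and $w_t\ge0$ at $x_2$. Replacing $t$ by
$t-s$ thus increases $G$ by at least $\ve s-o(s)$, which is
impossible. So $G\le0$ for all $\ve$. Consequently, there is $x_*$
such that $w(T,\cdot)$ is nondecreasing on $(-\infty,x_*]$ and
nonincreasing on $[x_*,\infty)$.

Now set
\[
F(t,x)=\int_{-\infty}^xw(t,y)\,dy-x\,w(t,x).
\]
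Then $F_x=-xw_x$ and $F_t=aw_x-x(aw_x)_x$, so that
\begin{equation}\label{eF}
F_t=aF_{xx}+\Big(a_x-\frac{2a}{x}\Big)F_x\qquad\mbox{for }x\ne0.
\end{equation}
We have $F(t,0)\in[0,1]$, and $F$ tends to $0$ at $-\infty$ and to $1$
at $+\infty$, uniformly in $t$. The function $F(0,\cdot)$ is
nondecreasing, so it also takes values in $[0,1]$. By (\ref{eF}),
$F-\ve t$ cannot have a maximum, and $F+\ve t$ cannot have a minimum,
at a point with $t>0$ and $x\neq0$. Hence $0\le F\le1$. The points $0$
and $x_*$ divide $\R$ into at most three intervals, on each of which
$F(T,\cdot)$ is monotone. Therefore $\int|F_x(T,x)|\,dx\le3$.
\end{proof}

\begin{theorem}\label{th1}
Let $N=1$, $\vp\in\Phi$ and $u_0\in L^1(\R)$. Then
\begin{equation}\label{e1}
\|u(t)-u(s)\|_1\le2\|u_0\|_1\log\frac ts,\qquad 0<s<t.
\end{equation}
In particular, \mbox{\rm(\ref{reg})} holds with $C=2$.
\end{theorem}

\begin{proof}
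By Lemma \ref{lapp}, (F1) and Fatou's lemma, it is enough to show
that smooth solutions satisfy
\begin{equation}\label{e2}
T\|u_t(T)\|_1\le2\|u_0\|_1,\qquad T>0.
\end{equation}
Put $a=\vp'(u)$ and let $\Pi:\Sch\to\Sch$ be the solution operator of
$v_t=(av)_{xx}$ from time $0$ to time $T$. The functions
$u(t,x+\lambda)$ and $u(\lambda^2t,\lambda x)$ solve the filtration
equation. Differentiating in $\lambda$, we see that $u_x$ and
$2tu_t+xu_x$ solve $v_t=(av)_{xx}$. Hence
\begin{equation}\label{ecomm}
2Tu_t(T)=Ku_0,\qquad\mbox{where}\quad Kf=\Pi(xf')-x\,\Pi(f').
\end{equation}
From now on $a$ is frozen, so $K$ is a continuous linear operator
on $\Sch$.

Let $\rho_\ve$ be a standard even mollifier, nonincreasing on
$[0,\infty)$, and let $f=\rho_\ve(\cdot-y)$. By linearity,
\[
Kf=\Pi\big((x-y)f'\big)-(x-y)\,\Pi(f').
\]
The $L^1$ norm of the first term is at most $\|(x-y)f'\|_1=1$. If
$w_t=(aw_x)_x$ and $w(0)=f$, then $\Pi(f')=w_x(T)$. So by Lemma
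\ref{llin}, with the origin moved to $y$, the norm of the second term
is at most $3$. Thus $\|K\rho_\ve(\cdot-y)\|_1\le4$ for all $y$.
Multiplying by $|u_0(y)|$ and integrating, we get
$\|K(u_0*\rho_\ve)\|_1\le4\|u_0\|_1$. Since $u_0*\rho_\ve\to u_0$ in
$\Sch$, this and (\ref{ecomm}) prove (\ref{e2}).
\end{proof}

Write $\theta=\vp(u)$ and let $m\ge\|u_0\|_1$. For smooth solutions
(\ref{e2}) reads $\|\theta_{xx}(t)\|_1\le2m/t$, whence
$\|\theta_x(t)\|_\infty\le m/t$. Every interval of length $L$ contains
a point at which $|u(t)|\le m/L$. Therefore
\begin{equation}\label{esup}
\|\theta(t)\|_\infty\le\max\{\vp(m/L),-\vp(-m/L)\}+mL/t,\qquad L>0.
\end{equation}
By approximation, (\ref{esup}) holds for all mild solutions.

The first half of the next proof follows the idea of \cite{BG}.

\begin{theorem}\label{th2}
Let $N=1$ and let $\vp\in\Phi$ be strictly increasing. The mild
solution of \mbox{\rm(\ref{eq})} is strong for every $u_0\in L^1(\R)$
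if and only if $\vp'>0$ a.e.
\end{theorem}

\begin{proof}
Assume that $\vp'>0$ a.e., and fix $0<s<T$. For a smooth solution put
$V(t)=\int_t^{t+h}\theta_x(r)\,dr$. Then $V_x=D_hu$ and
$V_t=(D_h\theta)_x$, so
$\frac{d}{dt}\frac12\|V\|_2^2=-\int D_hu\,D_h\theta\,dx$. Also
$\|\theta_x\|_2^2\le\|\theta\|_\infty\|\theta_{xx}\|_1$. By (\ref{e2})
and (\ref{esup}) with $L=1$,
\begin{equation}\label{eH}
\int_s^\infty\!\!\int_\R D_hu\,D_h\theta\,dx\,dt\le\tfrac12\|V(s)\|_2^2\le Ch^2,
\end{equation}
where $C$ depends only on $s$, $m$ and a bound for $|\vp(\pm m)|$. By
Fatou's lemma, the left-hand side of (\ref{eH}) is at most $Ch^2$ for
every mild solution.

Let $\psi(r)=\int_0^r\min\{1,\vp'\}$. Then
$(D_h\psi(u))^2\le D_hu\,D_h\theta$, so
$\partial_t\psi(u)\in L^2((s,T)\times\R)$. By (\ref{e1}), $u_t$ is a
finite measure on $(s,T)\times\R$. Hence for a.e. $x$ the function
$u(\cdot,x)$ has a version of bounded variation on $(s,T)$ for which
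$\psi(u(\cdot,x))$ is absolutely continuous, and the variation is
integrable in $x$. Since $\psi'>0$ a.e., $\psi^{-1}$ is continuous and
maps null sets to null sets. So $u(\cdot,x)$ is continuous, has
bounded variation and has Lusin's property (N). By the
Banach--Zarecki theorem it is absolutely continuous. Thus
$u_t\in L^1((s,T)\times\R)$.

Conversely, suppose that $Z=\{r:\vp'(r)=0\}$ has positive measure.
Put $\Psi(r)=\int_0^r\mathbf 1_Z$ and take $u_0\in L^1\cap L^\infty$
with $\Psi(u_0)\neq0$. If $u$ is strong, then
$\theta(t)\in W^{2,1}_{loc}(\R)$ for a.e. $t$. Since $\vp(Z)$ is a null
set, $\theta_x=0$ a.e. on $\{u\in Z\}$, and therefore
$u_t=\theta_{xx}=0$ a.e. on this set. It follows that
$\partial_t\Psi(u)=0$, i.e. $\Psi(u(t))=\Psi(u_0)$ for all $t$. But
(\ref{esup}) with $L=\sqrt t$ shows that $\theta(t)\to0$, and hence
$u(t)\to0$, uniformly as $t\to\infty$. This is a contradiction.
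\end{proof}

\section{Periodic approximate solutions}\label{s4}

We first work in $\R^2=\mathbb C$, with unit disc $\D$. Fix
$c\in(0,1/20]$ and put
\[
\tau=c^2,\qquad n=\lceil c^{-3}\rceil.
\]
The construction depends on one more parameter, a large integer $M$.
The symbols $o(\cdot)$ and $O(\cdot)$ refer to $M\to\infty$ with $c$
fixed, and are uniform in time and on the set under consideration.
The letter $C$ stands for absolute constants.

The flux entering the reservoirs of generation $k$ will be
proportional to
\[
g_k(t)=2+\tfrac12\sin 2\pi(t-k\tau),\qquad 0\le k\le n.
\]
Let $\gamma_k=g_k-g_{k+1}$ for $k<n$ and $\gamma_n=g_n$. Then
$\frac32\le g_k\le\frac52$, $\sum_{i\ge k}\gamma_i=g_k$, and for $k<n$,
\begin{equation}\label{egam}
|\gamma_k|\le\pi\tau,\qquad|\gamma_k'|\le2\pi^2\tau,\qquad
|\gamma_k-\tau g_{k+1}'|\le\pi^2\tau^2.
\end{equation}

The geometry is given by the polynomial
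\[
P(w)=e^{cM}(w^M-1).
\]
We write $z_0=z$ and $z_{k+1}=P(z_k)$, and denote by $z_k'$ the
complex derivative of $z_k$ with respect to $z$. Put
\[
\Omega_k=\{z:|z_k|<2\},\qquad\Lambda=Me^{cM},\qquad
d\nu_k=M^{-k}|z_k'|^2\,dz.
\]
Since $z_k$ is a polynomial of degree $M^k$, the image of $\nu_k$
under $z\mapsto z_k$ is the Lebesgue measure. Finally, let
\[
\ell(w)=\begin{cases}\frac12(|w|^2-1),&|w|\le1,\\ \log|w|,&|w|\ge1,\end{cases}
\qquad\ell_k(z)=M^{-k}\ell(z_k),
\]
and
\[
p(t,z)=\sum_{k=0}^n\gamma_k(t)\,\ell_k(z).
\]
These functions are locally $C^{1,1}$, and
\begin{equation}\label{elap}
\Delta\ell_k=2M^{-k}|z_k'|^2\,\mathbf 1_\D(z_k),\qquad\int\Delta\ell_k\,dz=2\pi.
\end{equation}

We record three properties of $P$, valid for large $M$.
\begin{enumerate}
\item[(P1)] If $|w|\ge2$, then $|P(w)|\ge2$ and
$\ell_1(w)-\ell(w)=c+M^{-1}\log|1-w^{-M}|=c+o(1)$.
\item[(P2)] For all $w$ we have
$-\frac1{2M}\le\ell_1(w)\le c+\log^+|w|+\frac{\log2}{M}$. If $|w|\ne1$,
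then $\ell_1(w)\to c+\log^+|w|$ as $M\to\infty$.
\item[(P3)] If $|P(w)|\le e^{cM/2}$, then $|\ell(w)|\le e^{-cM/2}$ and
$|P'(w)|=\Lambda(1+o(1))$.
\end{enumerate}
The first two are immediate. For (P3), note that
$|w^M-1|\le e^{-cM/2}$, that
$|\ell(w)|\le\big||w|-1\big|\le|w^M-1|$, and that
$|P'(w)|=\Lambda|w|^{M-1}$. By (P1) and (P2), $\ell_1-\ell$ is bounded
on $\mathbb C$ uniformly in $M$. Hence
\begin{equation}\label{einc}
\ell_{i+1}(z)-\ell_i(z)=M^{-i}(\ell_1-\ell)(z_i)=O(M^{-i}),\qquad z\in\mathbb C.
\end{equation}

\begin{lemma}\label{lp}
If $M$ is large, then the sets $\Omega_k$ decrease with $k$, and for
$0\le k<n$:
\begin{enumerate}
\item[\rm(i)] On $\Omega_k$ we have $|z_k'|=\Lambda^k(1+o(1))$ and
\[
M^kp=\gamma_k\ell(z_k)+g_{k+1}\ell_1(z_k)+o(1),\quad
M^kp_t=\gamma_k'\ell(z_k)+g_{k+1}'\ell_1(z_k)+o(1).
\]
\item[\rm(ii)] Outside $\Omega_k$ we have $M^kp\ge\log2>7c$.
\item[\rm(iii)] On the support of $\Delta p$ we have $p\le5c$.
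\end{enumerate}
\end{lemma}

\begin{proof}
The sets decrease by (P1). If $z\in\Omega_k$, then (P3) applies to
$w=z_i$ for each $i<k$. This gives the formula for $|z_k'|$ and shows
that $M^k\ell_i=o(1)$ for $i<k$. For $i>k$, (\ref{einc}) gives
$M^k\ell_i=M^k\ell_{k+1}+O(1/M)=\ell_1(z_k)+O(1/M)$. Summing over $i$
we get (i).

Let $z\notin\Omega_k$, and let $j\le k$ be the least index with
$|z_j|\ge2$. By (P1) and (\ref{einc}),
\[
M^j\sum_{i\ge j}\gamma_i\ell_i=g_j\log|z_j|+cg_{j+1}+o(1)\ge\tfrac32\log|z_j|.
\]
For $i\le j-2$ we have $M^j\ell_i=o(1)$ by (P3). If $j\ge1$, there
remains the term $i=j-1$, and we claim that
\[
M|\ell(z_{j-1})|\le\frac2c\log|z_j|+o(1).
\]
If $|z_j|\le e^{cM/2}$, this follows from (P3). Otherwise
$\frac2c\log|z_j|>M$, while $|\ell(z_{j-1})|\le1$ because
$|z_{j-1}|<2$. By the claim and (\ref{egam}),
$M^j|\gamma_{j-1}\ell_{j-1}|\le2\pi c\log|z_j|+o(1)$. Altogether,
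\[
M^jp\ge(\tfrac32-2\pi c)\log|z_j|-o(1)\ge\log2,
\]
which proves (ii).

By (\ref{elap}), $\Delta p$ is supported in
$\overline\D\cup\Omega_1$. On $\Omega_1$ we have $p=O(1/M)$ by (i). On
$\overline\D$, (i) and (P2) give $p\le\frac\pi2\tau+\frac52c+o(1)$.
This proves (iii).
\end{proof}

\begin{proposition}\label{pper}
There is an absolute constant $\kappa>0$ with the following property.
For every $N\ge2$ and $\eta>0$ there exist
\begin{enumerate}
\item[\rm(a)] a convex Lipschitz function $\beta\in C^\infty(\R)$
vanishing on $(-\infty,0]$,
\item[\rm(b)] a nonnegative function
$\theta\in C^{1,1}(\R\times\R^N)$ which is $1$-periodic in $t$ and
vanishes for $x$ outside a compact set,
\end{enumerate}
such that $U=\beta(\theta)$ satisfies
\begin{equation}\label{eper}
\|U(0)\|_1\le1,\qquad\int_0^1\|U_t-\Delta\theta\|_1\,dt\le\eta,\qquad
\int_0^1\|D_{1/2}U\|_1\,dt\ge\kappa.
\end{equation}
\end{proposition}

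\begin{proof}
Let first $N=2$. Fix a smooth convex function $H$ with $H(s)=4-s$ for
$s\le3$ and $H(s)=0$ for $s\ge5$. For $0\le k<n$ put
\[
m_k=2\tau M^{-k}\Lambda^{2k},\qquad U_k=m_kH(M^kp/c),
\]
and define
\[
U=\sum_{k<n}U_k,\qquad\theta=cH(p/c-2),\qquad
\beta(s)=\sum_{k<n}m_kH\big(M^k(6-s/c)\big).
\]
Then (a) holds. By Lemma \ref{lp}(ii), $\theta$ vanishes outside
$\Omega_0$, so (b) holds, and $U_k$ vanishes outside $\Omega_k$. Where
$p\le5c$ we have $\theta=6c-p$, and hence $\beta(\theta)=U$. Where
$p\ge5c$ we have $\theta\le c$, and hence $\beta(\theta)=0=U$. Thus
$U=\beta(\theta)$ everywhere.

By Lemma \ref{lp}(i), $m_k\,dz=2\tau(1+o(1))\,d\nu_k$ on $\Omega_k$. We
can therefore compute the limits of integrals over $\Omega_k$ by
substituting $w=z_k$ and using Lemma \ref{lp}(i), (P2) and dominated
convergence. In the limit $M^kp$ is replaced by
\[
q_k(t,w)=\gamma_k\ell(w)+g_{k+1}(c+\log^+|w|),\qquad|w|<2,
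\]
and $M^kp_t$ by $\partial_tq_k$. On $\D$ we have
$|\gamma_k\ell/c|\le\pi c/2$, so $0<q_k/c\le3$ and
\begin{equation}\label{ein}
H(q_k/c)=4-g_{k+1}-\gamma_k\ell/c\qquad\mbox{on }\D.
\end{equation}
Outside $\D$ we have $q_k=g_k\log|w|+cg_{k+1}>0$.

\emph{Step 1: the mass.} Since $H(q_k/c)\le4$,
\[
\lim_{M\to\infty}\|U_k(0)\|_1=2\tau\int_{|w|<2}H(q_k(0,w)/c)\,dw\le32\pi\tau.
\]
So $\|U(0)\|_1\le101\,n\tau$ for large $M$.

\emph{Step 2: the error in the equation.} Put
$R_k=\partial_tU_k+\gamma_k\Delta\ell_k$ for $k<n$. Then
\begin{equation}\label{edec}
U_t-\Delta\theta=\sum_{k<n}R_k+g_n\Delta\ell_n-(\Delta\theta+\Delta p).
\end{equation}
The function $R_k$ vanishes outside $\Omega_k$, and by (\ref{elap}),
\[
\lim_{M\to\infty}\int_0^1\|R_k\|_1\,dt
=2\int_0^1\!\!\int_{|w|<2}\big|\tau\partial_tH(q_k/c)+\gamma_k\mathbf 1_\D\big|\,dw\,dt.
\]
On $\D$, by (\ref{ein}) and (\ref{egam}), the integrand equals
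\[
|\gamma_k-\tau g_{k+1}'-\tau\gamma_k'\ell/c|\le C\tau^2/c=C\tau c.
\]
If $\log|w|\ge3c$, then $q_k\ge6c$ and the integrand vanishes. The
annulus $0\le\log|w|\le3c$ has area at most $Cc$, and on it
$|\partial_tq_k/c|\le4\pi$, so the integrand is at most $C\tau$.
Hence the limit is at most $C\tau c$.

Next, $\|g_n\Delta\ell_n\|_1\le5\pi$. By Lemma \ref{lp}(iii),
$H'(p/c-2)=-1$ on the support of $\Delta p$. Therefore
\[
\Delta\theta+\Delta p=c^{-1}H''(p/c-2)|\nabla p|^2\ge0.
\]
Since $\theta$ has compact support, the integral of this function is
$\int\Delta p\,dz=2\pi g_0\le5\pi$. As $n\tau c\ge1$, we conclude from
(\ref{edec}) that for large $M$,
\[
\int_0^1\|U_t-\Delta\theta\|_1\,dt\le Cn\tau c.
\]

\emph{Step 3: the oscillation.} Let $A_k=\{z:|z_k|<1/2\}$. For large
$M$ we have $A_k\subset\Omega_k\setminus\Omega_{k+1}$. So these sets
are disjoint, and $U_i=0$ on $A_k$ for $i>k$. For $i<k$ we have
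$U_i=O(m_i)=o(m_k)$ on $A_k$, so $\int_{A_k}U_i\,dz=o(1)$. Note that
$|D_{1/2}g_{k+1}(t)|=|\sin2\pi(t-(k+1)\tau)|$ has mean value $2/\pi$.
By (\ref{ein}),
\[
\lim_{M\to\infty}\int_0^1\!\!\int_{A_k}|D_{1/2}U|\,dz\,dt
\ge2\tau\cdot\frac\pi4\Big(\frac2\pi-\pi c\Big)>\frac\tau2.
\]
Hence $\int_0^1\|D_{1/2}U\|_1\,dt\ge n\tau/2$ for large $M$.

Now choose $c$ small in terms of $\eta$, fix a large $M$, and put
$K=101\,n\tau$. The pair $\beta(K\,\cdot)/K$, $\theta/K$ satisfies
(\ref{eper}) with $\kappa=1/202$.

Finally, let $N\ge3$ and write $x=(z,y)\in\R^2\times\R^{N-2}$. Take a
smooth $\xi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$. Keep the planar $\beta$ and replace $\theta$ by
$\xi(|y|-\rho)\theta(t,z)$ with $\rho\ge1$. Let $v_\rho$ be the volume
of the ball $\{|y|\le\rho\}$. The region $|y|\le\rho$ contributes to
each quantity in (\ref{eper}) its planar value times $v_\rho$. On the
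shell $\rho<|y|<\rho+1$ all integrands are bounded uniformly in
$\rho$, so the shell contributes at most a constant times
$\rho^{N-3}$. For large $\rho$, normalizing as above with $K=2v_\rho$
gives (\ref{eper}) with $\kappa=1/404$.
\end{proof}

\section{Failure of the regularizing effect for $N\ge2$}\label{s5}

\begin{definition}
Let $\vp\in\Phi$ be Lipschitz. A bounded function $W\ge0$ on
$[0,\infty)\times\R^N$ is called admissible if it vanishes for $x$
outside a compact set, and $W_t$ and $\Delta\vp(W)$ are bounded
functions.
\end{definition}

An admissible function with small $d_T(W)$ can be superposed on any
nonnegative solution which has little mass on its support.

\begin{lemma}\label{lsup}
Let $W$ be admissible and vanish for $x\notin E$. Let
$0\le u_0\in L^1(\R^N)$, $u(t)=S(t)u_0$ and
$\hat u(t)=S(t)(u_0+W(0))$. Then for $t\le T$,
\[
\|\hat u(t)-u(t)-W(t)\|_1\le3d_T(W)+2\int_Eu(t)\,dx.
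\]
\end{lemma}

\begin{proof}
Put $v=\hat u(t)-u(t)$. By (F1), $v\ge0$ and
$\int v\le\int W(0)$. Since $\int\Delta\vp(W)\,dx=0$, it follows that
$\int(v-W(t))\le d_T(W)$. Again by (F1), $v\ge S(t)W(0)-u(t)$. Together
with $v\ge0$ this gives
\[
(W(t)-v)^+\le\mathbf 1_E\big(|W(t)-S(t)W(0)|+u(t)\big).
\]
It remains to use (F3) and the identity
$|v-W|=(v-W)+2(W-v)^+$.
\end{proof}

We now combine infinitely many rescaled copies of the functions
$\beta$ from Proposition \ref{pper} into one nonlinearity. Let
$h_j=1/j$, and let $\{\mu_j\}$ be a sequence in
$\{1,\frac12,\frac13,\dots\}$ which takes each of these values
infinitely often.

\begin{lemma}\label{lstack}
Let $N\ge2$. There exist an odd Lipschitz function $\vp\in\Phi$ and
admissible functions $W_j$, $j\ge1$, with period $2h_j$ in $t$, such
that
\begin{equation}\label{eW}
\begin{gathered}
\|W_j(0)\|_1\le\mu_j+j^{-2},\qquad d_j(W_j)\le2/j,\\
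\frac1{2h_j}\int_0^{2h_j}\|D_{h_j}W_j\|_1\,dt\ge\kappa\mu_j-2j^{-2}.
\end{gathered}
\end{equation}
One can require in addition either of the following.
\begin{enumerate}
\item[\rm(i)] $\vp\in C^\infty(\R)$, $0<\vp'\le1$, $\vp$ is concave on
$[0,\infty)$, and $W_j$ vanishes for $|x|\ge1/j$.
\item[\rm(ii)] $\vp$ is strictly increasing and $W_j\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For given $j$ take $\beta,\theta$ from Proposition \ref{pper} with
$\eta=j^{-3}$. For $r>0$ put $A=\mu_jr^{2-N}/(2h_j)$ and
\[
\theta^r(t,x)=A\,\theta\Big(\frac t{2h_j},\frac xr\Big),\qquad
\beta^r(s)=\mu_jr^{-N}\beta(s/A),\qquad U^r=\beta^r(\theta^r).
\]
The interval $[0,j]$ is covered by $j^2$ periods. So by (\ref{eper}),
\[
\|U^r(0)\|_1\le\mu_j,\qquad\int_0^j\|U^r_t-\Delta\theta^r\|_1\,dt\le\frac1j,
\]
and the mean of $\|D_{h_j}U^r\|_1$ over a period is at least
$\kappa\mu_j$. Moreover,
\begin{equation}\label{er}
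\sup_t\big(\|\theta^r\|_1+\|\theta^r_t\|_1\big)\to0\qquad\mbox{as }r\to0,
\end{equation}
because $Ar^N$ is a constant multiple of $r^2$. Consequently,
(\ref{eW}) holds as soon as
\begin{equation}\label{eY}
W_j=U^r+Y,\qquad\vp(W_j)=\theta^r+\zeta,\qquad
\sup_t\big(\|Y\|_1+\|Y_t\|_1\big)+\|\Delta\zeta\|_1\le j^{-2}
\end{equation}
for some $Y$ of period $2h_j$ and some $\zeta\in C_c^\infty(\R^N)$. The
same is true if $U^r$ and $\theta^r$ are replaced by averages of
their translates with disjoint supports, since this changes none of
the norms involved. In both cases below we construct an increasing
bijection $\Gamma$ of $[0,\infty)$, and take for $\vp$ the odd
extension of $\Gamma^{-1}$.

(i) Since $N\ge2$, there are functions
$\chi\in C_c^\infty(\{|x|<1/j\})$, with $0\le\chi\le1$ and $\chi=1$ near
the origin, for which $\|\chi\|_1+\|\Delta\chi\|_1$ is arbitrarily
small. For $N\ge3$ one dilates a fixed function. For $N=2$ one takes
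$\chi(x)=\xi(2+\ve\log|x|)$ with $\xi$ as in the previous proof, and
then $\|\Delta\chi\|_1=2\pi\ve\int|\xi''|$.

Put $\Gamma_0(s)=s$ and $s_0=1$. Suppose that $s_{j-1}$ and a smooth
convex Lipschitz function $\Gamma_{j-1}$ with $\Gamma_{j-1}(0)=0$ have
been defined. Choose $\chi$ as above, and then $r$ so small that
$\chi=1$ on the support of $\theta^r$. Set
\[
\zeta=s_{j-1}\chi,\qquad\Theta_j=\theta^r+\zeta,\qquad Y=\Gamma_{j-1}(\Theta_j).
\]
If $L$ is the Lipschitz constant of $\Gamma_{j-1}$, then
$|Y|\le L\Theta_j$ and $|Y_t|\le L|\theta_t^r|$. By (\ref{er}), the
choice of $\chi$ and $r$ can thus be made so that the inequality in
(\ref{eY}) holds. Define
\[
\Gamma_j(s)=\Gamma_{j-1}(s)+\beta^r(s-s_{j-1}),\qquad s_j=1+\max\Theta_j.
\]
Then $s_j\ge s_{j-1}+1$, and $\Gamma=\lim_j\Gamma_j$ coincides with
$\Gamma_j$ on $(-\infty,s_j]$. Hence $\Gamma$ is smooth and convex,
$\Gamma'\ge1$, and $\Gamma(s)=s$ for $s\le1$. So $\vp$ has the stated
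properties. On the support of $\theta^r$ we have
$\Theta_j-s_{j-1}=\theta^r$, and elsewhere $\Theta_j\le s_{j-1}$.
Therefore $W_j:=\Gamma(\Theta_j)=U^r+Y$, and (\ref{eY}) holds.

(ii) Put $s_0=1/2$ and suppose that $s_{j-1}>0$ has been defined. Fix
$r$ so that the supremum in (\ref{er}) is at most $j^{-2}/2$. Let
$\theta^*$ and $U^*$ be the averages of $m$ translates of $\theta^r$
and $U^r$, taken so that the supports of the translates of $\theta^r$
are disjoint. Choose $m$ so large that $\theta^*\le s_{j-1}/2$ and
$U^*\le2^{-j}s_{j-1}$. Take $\chi\in C_c^\infty(\R^N)$ with
$0\le\chi\le1$ and $\chi=1$ on the support of $\theta^*$. Then choose
$s_j\in(0,s_{j-1}/2)$ with
\[
s_j\big(2|\operatorname{supp}\chi|+\|\Delta\chi\|_1\big)\le j^{-2}/2.
\]
Set $\zeta=s_j\chi$, $\Theta_j=\theta^*+\zeta$, and
\[
b_j(s)=m^{-1}\beta^r\big(m\min\{s-s_j,\max\theta^*\}\big).
\]
The function $b_j$ is continuous and nondecreasing. It vanishes on
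$[0,s_j]$, is constant on $[s_{j-1},\infty)$, and satisfies
$b_j\le2^{-j}s_{j-1}$ and $b_j(\Theta_j)=U^*$.

Let $\Gamma(s)=s+\sum_jb_j(s)$. Then $\Gamma^{-1}$ is strictly
increasing and $1$-Lipschitz. Since $\Theta_j\le s_{j-1}$, we have
\[
W_j:=\Gamma(\Theta_j)=U^*+Y,\qquad Y=\Theta_j+\sum_{i>j}b_i(\Theta_j),
\]
and $W_j\le\Gamma(s_0)\le1$. The last sum is at most $s_j$ and
vanishes outside $\operatorname{supp}\chi$. It does not depend on $t$,
because $\Theta_j\ge s_j$ where $\chi=1$, and $\Theta_j=\zeta$ where
$\chi<1$. Hence (\ref{eY}) holds with $U^*,\theta^*$ in place of
$U^r,\theta^r$.
\end{proof}

By a modulus we mean any function $\omega:(0,1)\to(0,\infty)$ such
that $\omega(h)\to0$ as $h\downarrow0$.

\begin{theorem}\label{th3}
Let $N\ge2$.
\begin{enumerate}
\item[\rm(i)] There is an odd $\vp\in C^\infty(\R)$ with
$0<\vp'\le1$, concave on $[0,\infty)$, such that the following holds.
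For every modulus $\omega$ there is a residual subset of
$\{u_0\in L^1(\R^N):u_0\ge0\}$ on which
\[
\limsup_{h\downarrow0}\frac1{\omega(h)}\iint_Q|D_hu|\,dx\,dt=\infty
\]
for every nonempty open $Q\subset(0,\infty)\times\R^N$.
\item[\rm(ii)] There is a strictly increasing Lipschitz $\vp\in\Phi$
such that the following holds. For every modulus $\omega$ there is a
residual subset of $\{u_0\in L^1(\R^N):0\le u_0\le1\}$ on which
\[
\limsup_{h\downarrow0}\frac{\|u(t+h)-u(t)\|_1}{\omega(h)}=\infty
\quad\mbox{for every }t\ge0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In each case let $\vp$ and $W_j$ be given by the corresponding part of
Lemma \ref{lstack}, and let $X$ be the set of initial data in
question. It is a complete metric space with the $L^1$ distance.

(i) It suffices to consider the countably many sets $Q=I\times B$,
where $I$ is a bounded interval with positive rational endpoints and
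$B$ is a ball with rational centre and radius. For such $Q$ and
$m\in\mathbb N$ let
\[
F=\Big\{u_0\in X:\iint_Q|D_hu|\,dx\,dt\le m\,\omega(h)\mbox{ for }0<h<1/m\Big\}.
\]
By (F1), $F$ is closed. By Baire's theorem we only need to show that
it has empty interior. Suppose that $F$ contains the ball of $X$ with
centre $u_0$ and radius $2/i$, where $i\in\mathbb N$. Let $j\to\infty$
through the indices for which $\mu_j=1/i$. Translate $W_j$ so that it
vanishes outside the ball $E_j$ of radius $1/j$ concentric with $B$.
For large $j$ we have $E_j\subset B$, and $u_0+W_j(0)\in F$ by
(\ref{eW}). Let $\hat u_j$ be the solution with this initial value.

For each $T$ the set $\{u(t):t\le T\}$ is compact in $L^1$, so
$\int_{E_j}u(t)\,dx\to0$ uniformly in $t\le T$. By Lemma \ref{lsup} and
(\ref{eW}), $\hat u_j-u-W_j\to0$ in $L^1$, uniformly on bounded time
intervals. Since both $u_0$ and $\hat u_j(0)$ belong to $F$,
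\[
\int_I\|D_{h_j}W_j\|_1\,dt\le2m\,\omega(h_j)+o(1)\to0.
\]
On the other hand, by periodicity and (\ref{eW}), the lower limit of
the left-hand side is at least $\kappa|I|/i$. This is a contradiction.

(ii) For $m\in\mathbb N$ let
\[
F_m=\{u_0\in X:\|D_hu(t)\|_1\le m\,\omega(h)\mbox{ for }t\ge m,\ 0<h<1/m\}.
\]
These sets are closed. Since $\|D_hu(t)\|_1$ is nonincreasing in $t$,
their union contains every $u_0$ for which the upper limit in (ii) is
finite at some $t$. Suppose that $F_m$ contains a ball of $X$ of
radius $2/i$. Enlarging $i$, we may assume that its centre $u_0$ has
compact support. Translate $W_j$ so far that its spatial support $E_j$
does not meet the support of $u_0$ and $\int_{E_j}u(t)\,dx\le1/j$ for
$t\le j$. Then $u_0+W_j(0)\in X$. The argument of part (i), with
$I=(m,m+1)$ and $B=\R^N$, again leads to a contradiction.
\end{proof}

\begin{remark}
Take $\omega(h)=h$. In case (i), $u_t$ is not a Radon measure on any
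nonempty open subset of $(0,\infty)\times\R^N$. In case (ii), $u_t$ is
not a finite measure on any strip $(s,T)\times\R^N$. In neither case
is $u$ a strong solution, although $\vp'>0$ a.e. Thus both Theorem
\ref{th1} and Theorem \ref{th2} are false in every dimension $N\ge2$.
\end{remark}

\section{Square integrable data}\label{s6}

The last result shows that the local loss of every modulus in Theorem
\ref{th3}(i) cannot occur for data in $L^2$. Its proof combines the
energy estimate for truncations from the theory of equations with
measure data (see \cite{BoG}) with the usual bound on the entropy
dissipation measures (see \cite{CPe}).

\begin{theorem}\label{th4}
Let $N\ge1$, $\vp\in\Phi$ and $u_0\in L^1\cap L^2(\R^N)$. Then for all
$h,\delta>0$,
\begin{equation}\label{eweak}
\big|\{(t,x)\in(0,\infty)\times\R^N:|D_hu(t,x)|>\delta\}\big|
\le\frac{32\,h}{\delta^2}\,\|u_0\|_2^2.
\end{equation}
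Consequently, for every measurable $Q\subset(0,\infty)\times\R^N$ of
finite measure,
\[
\iint_Q|D_hu|\,dx\,dt\le12\,\|u_0\|_2\,(h|Q|)^{1/2}.
\]
\end{theorem}

\begin{proof}
By approximation and Fatou's lemma we may assume that $u$ is a smooth
solution. For $k>0$ put $G(k)=\int(u_0-k)^+dx$. By Kato's inequality,
\[
\lambda_k:=\Delta(\vp(u)-\vp(k))^+-\partial_t(u-k)^+
\]
is a nonnegative measure on $(0,\infty)\times\R^N$. Integrating, we
see that its total mass is at most $G(k)$.

Let $0<k<l$ and $\sigma=\vp(l)-\vp(k)$, and set
\[
v=\min\{(u-k)^+,l-k\},\qquad w=\min\{(\vp(u)-\vp(k))^+,\sigma\}.
\]
Then $v_t=\Delta w+\lambda_l-\lambda_k$. Testing (\ref{eq}) with $w$
gives $\iint|\nabla w|^2\le\sigma G(k)$. We write
$D_hv(t)=\int_0^hv_t(t+s)\,ds$ and test with $D_hw$, inserting a
cut-off in time which is then removed. Since $|D_hw|\le\sigma$ and
$G(l)\le G(k)$, we obtain
\[
\iint D_hv\,D_hw\,dx\,dt\le h\Big(2\iint|\nabla w|^2+2\sigma G(k)\Big)\le4h\sigma G(k).
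\]
The integrand on the left is nonnegative. It equals $(l-k)\sigma$ at
the points $(t,x)$ for which $[k,l]$ lies between $u(t,x)$ and
$u(t+h,x)$. So the set of these points has measure at most
$4hG(k)/(l-k)$. The analogous bound for $[-l,-k]$ follows by
considering $-u$.

Put $\ve=\delta/4$. Any interval longer than $\delta$ contains one of
the intervals $\pm[i\ve,(i+1)\ve]$ with $i\ge1$. Moreover,
\[
\sum_{i\ge1}G(i\ve)\le\frac1\ve\int_0^\infty G(k)\,dk=\frac{\|u_0^+\|_2^2}{2\ve}.
\]
Summing over $i$ and both signs, we bound the left-hand side of
(\ref{eweak}) by $2h\|u_0\|_2^2/\ve^2$, which is (\ref{eweak}). The
second assertion follows by integrating
$\min\{|Q|,32h\|u_0\|_2^2/\delta^2\}$ over $\delta\in(0,\infty)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D.G. Aronson, Ph. B\'enilan, R\'egularit\'e des solutions
de l'\'equation des milieux poreux dans $\R^N$, C. R. Acad. Sci. Paris
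S\'er. A-B 288 (1979) A103--A105.

\bibitem{Barbu} V. Barbu, Nonlinear Differential Equations of Monotone
Types in Banach Spaces, Springer, New York, 2010.

\bibitem{BBC} Ph. B\'enilan, H. Brezis, M.G. Crandall, A semilinear
equation in $L^1(\R^N)$, Ann. Scuola Norm. Sup. Pisa 2 (1975) 523--555.

\bibitem{BC1} Ph. B\'enilan, M.G. Crandall, Regularizing effects of
homogeneous evolution equations, in: Contributions to Analysis and
Geometry, Johns Hopkins Univ. Press, Baltimore, 1981, pp. 23--39.

\bibitem{BC2} Ph. B\'enilan, M.G. Crandall, The continuous dependence
on $\vp$ of solutions of $u_t-\Delta\vp(u)=0$, Indiana Univ. Math. J.
30 (1981) 161--177.

\bibitem{BG} Ph. B\'enilan, R. Gariepy, Strong solutions in $L^1$ of
degenerate parabolic equations, J. Differential Equations 119 (1995)
473--502.

\bibitem{BPS} G. Bevilacqua, B. Perthame, M. Schmidtchen, The
Aronson--B\'enilan estimate in Lebesgue spaces, arXiv:2007.15267.

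\bibitem{BoG} L. Boccardo, T. Gallou\"et, Non-linear elliptic and
parabolic equations involving measure data, J. Funct. Anal. 87 (1989)
149--169.

\bibitem{BrC} H. Brezis, M.G. Crandall, Uniqueness of solutions of the
initial-value problem for $u_t-\Delta\vp(u)=0$, J. Math. Pures Appl. 58
(1979) 153--163.

\bibitem{Ch} E. Chasseigne, Une estimation de type Aronson--B\'enilan,
C. R. Math. Acad. Sci. Paris 336 (2003) 991--996.

\bibitem{CPe} G.-Q. Chen, B. Perthame, Well-posedness for non-isotropic
degenerate parabolic-hyperbolic equations, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 20 (2003) 645--668.

\bibitem{CM} D. Cioranescu, F. Murat, Un terme \'etrange venu
d'ailleurs, in: Nonlinear Partial Differential Equations and Their
Applications, Coll\`ege de France Seminar, vol. II, Pitman, Boston,
1982, pp. 98--138.

\bibitem{CH} T. Coulhon, D. Hauer, Regularisation effects of nonlinear
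semigroups, arXiv:1604.08737.

\bibitem{CL} M.G. Crandall, T.M. Liggett, Generation of semi-groups of
nonlinear transformations on general Banach spaces, Amer. J. Math. 93
(1971) 265--298.

\bibitem{CP1} M.G. Crandall, M. Pierre, Regularizing effects for
$u_t+A\vp(u)=0$ in $L^1$, J. Funct. Anal. 45 (1982) 194--212.

\bibitem{CP2} M.G. Crandall, M. Pierre, Regularizing effects for
$u_t=\Delta\vp(u)$, Trans. Amer. Math. Soc. 274 (1982) 159--168.

\bibitem{CGM} D.-E. von Criegern, G. Grillo, D.D. Monticelli, Fractional
porous medium equation on manifolds with nonnegative Ricci curvature:
existence of solutions and smoothing effects via potential methods,
arXiv:2609.12954.

\bibitem{Evans} L.C. Evans, Differentiability of a nonlinear semigroup
in $L^1$, J. Math. Anal. Appl. 60 (1977) 703--715.

\bibitem{Hag} O. H\"aggstr\"om, A pairwise averaging procedure with
application to consensus formation in the Deffuant model, Acta Appl.
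Math. 119 (2012) 185--201.

\bibitem{Hauer} D. Hauer, Regularizing effect of homogeneous evolution
equations with perturbation, arXiv:2004.00483.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva,
Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc.,
Providence, 1968.

\bibitem{Matano} H. Matano, Nonincrease of the lap-number of a solution
for a one-dimensional semilinear parabolic equation, J. Fac. Sci. Univ.
Tokyo Sect. IA Math. 29 (1982) 401--441.

\bibitem{V} J.L. V\'azquez, The Porous Medium Equation. Mathematical
Theory, Oxford Univ. Press, Oxford, 2007.

\end{thebibliography}

\end{document}
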